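\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newenvironment{proofclaim}
 {\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\blacksquare$}}{\end{proof}}
\newcommand{\sat}{\operatorname{sat}^*}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}

\title{Sharper bounds in the dichotomy for induced poset saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a poset $P$, let $\operatorname{sat}^*(n,P)$ be the least size of a maximal family of subsets of $[n]$ with no induced copy of $P$. Freschi, Piga, Sharifzadeh and Treglown proved that this function is either bounded or, for $n\geq 12$, at least $2\sqrt n$. Ivan and Jaffe recently showed that the order $\sqrt n$ is attained.

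We raise the lower bound to $2\sqrt n+\frac1{30}\log_2 n$, for large $n$, for every poset and every family of posets whose saturation number is unbounded. For finite families we show that this is optimal apart from the factor $\frac1{30}$. We double the bound, to $4\sqrt n-61$, for posets with the unique cover twin property (almost all posets have it) and for their linear sums with arbitrary posets. A nine-element poset shows that this second bound is optimal up to the additive constant.
\end{abstract}

\maketitle

\section{Introduction}

A saturation problem asks how small a structure can be if it avoids a given pattern and is maximal with this property. For posets such problems go back to Gerbner, Keszegh, Lemons, Palmer, P\'alv\"olgyi and Patk\'os~\cite{gklppp}. The induced version, which is our subject, was introduced by Ferrara, Kay, Kramer, Martin, Reiniger, Smith and Sullivan~\cite{fkkm}.

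All posets in this paper are finite, families of sets are ordered by inclusion, and a \emph{copy} always means an induced copy. Let $\cP$ be a family of non-empty posets. A family $\cF\subseteq 2^{[n]}$ is \emph{$\cP$-free} if it contains no copy of a member of $\cP$, and \emph{$\cP$-saturated} if it is a maximal $\cP$-free subfamily of $2^{[n]}$. The least size of a $\cP$-saturated family is denoted by $\sat(n,\cP)$. When $\cP=\{P\}$ we write $P$ in place of $\cP$.

Keszegh, Lemons, Martin, P\'alv\"olgyi and Patk\'os~\cite{klmpp}, building on~\cite{fkkm}, showed that $\sat(n,P)$ is either bounded or at least $\log_2 n$. They conjectured that $\log_2 n$ can be replaced by $n+1$. The best general lower bound so far is due to Freschi, Piga, Sharifzadeh and Treglown.

\begin{theorem}[\cite{fpst}]\label{thm:old}
For every family $\cP$ of posets, either $\sat(n,\cP)=O(1)$ or $\sat(n,\cP)\geq\min\{2\sqrt n,\,n/2+1\}$ for all $n$.
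\end{theorem}

Ivan and Jaffe~\cite{ijfalse} have recently disproved the conjecture. They found a five-element poset $\mathcal N^+$ with $\sat(n,\mathcal N^+)=\Theta(\sqrt n)$, and with $\sat(n,\mathcal N^+)\leq 6\sqrt{n-3}+8$ whenever $n=k^2+3$ and $k\geq3$. So the exponent in Theorem~\ref{thm:old} is correct, and what remains is to find the precise threshold.

Our first result improves Theorem~\ref{thm:old} with no further hypothesis.

\begin{theorem}\label{thm:general}
There is an absolute constant $n_0$ such that for every family $\cP$ of posets, and in particular for every single poset, either $\sat(n,\cP)=O(1)$ or
\[
\sat(n,\cP)\geq 2\sqrt n+\tfrac1{30}\log_2 n\qquad\text{for all }n\geq n_0 .
\]
\end{theorem}

For most posets we gain a factor of two. Call two elements $u<v$ of a poset a \emph{tight pair} if every other element is below both, above both, or incomparable with both. A poset has the \emph{unique cover twin property} (UCTP) of~\cite{fkkm}, in the form used in~\cite{klmpp,ijglue}, precisely when it has no tight pair. In a tight pair, $u$ is the only element covered by $v$. Hence, by the structure theorem of Kleitman and Rothschild~\cite{kr}, almost all posets have the UCTP. The \emph{linear sum} $Q*R$ consists of a copy of $Q$ placed entirely below a copy of $R$.

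\begin{theorem}\label{thm:four}
Let $Q$ be a poset with the UCTP and at least two elements, and let $R$ be any poset, possibly empty. If $P=Q*R$ or $P=R*Q$, then
\[
\sat(n,P)\geq 4\sqrt n-61\qquad\text{for all }n.
\]
\end{theorem}

These posets were known to have unbounded saturation number, by~\cite{fkkm} when $R$ is empty, by~\cite{klmpp} when $R$ is a chain, and by Ivan and Jaffe~\cite{ijglue} in general. The bound available for the whole class was that of Theorem~\ref{thm:old}. For one member of the class, the diamond, Ivan~\cite{ivan} obtained the bound $(4-o(1))\sqrt n$; the true value there is now known to be $n+1$~\cite{ijdiamond}.

Both of our bounds are sharp in the following sense. Let $M$ be the poset with minimal elements $p,p',q,z,z',z''$ and maximal elements $u,v,w$, in which $u$ is above all six minimal elements, $v$ is above only $p$ and $p'$, and $w$ is above only $q$. It has the UCTP.

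\begin{theorem}\label{thm:sharp}\leavevmode
\begin{enumerate}[label=\upshape(\roman*)]
\item If $n=k^2+4$ with $k\geq5$, then $\sat(n,M)\leq 4\sqrt n+32$.
\item There is a finite family $\cP$ of posets such that $\sat(n,\cP)$ is unbounded and
\[
\sat(n,\cP)\leq 2\sqrt n+\tfrac52\log_2 n+O(1).
\]
\end{enumerate}
\end{theorem}

Thus only the additive constant in Theorem~\ref{thm:four} can be improved, and for finite families the threshold in the dichotomy is $2\sqrt n+\Theta(\log n)$. We do not determine the best leading constant over all \emph{single} posets; see Section~\ref{sec:conc}.

Our lower bounds use digraphs whose arcs record set differences of size one. This idea was introduced by Martin, Smith and Walker~\cite{msw} and developed in~\cite{fpst}. Theorem~\ref{thm:four} rests on the following Tur\'an-type inequality, which does not involve saturation.

\begin{theorem}\label{thm:sets}
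Let $\cF$ be a family of $m$ sets whose union has $n$ elements. Suppose that, whenever $A$ is minimal among the members of $\cF$ containing an element $x$, there is $B\in\cF$ with $A\setminus B=\{x\}$. Then $16n\leq m^2+121m$.
\end{theorem}

\subsection*{Notation}
We write $A+x$ for $A\cup\{x\}$ and $A-x$ for $A\setminus\{x\}$, and likewise $\cF+Z$ for $\cF\cup\{Z\}$. Logarithms are to base $2$. Every element of a poset is comparable with itself. A set $A$ \emph{omits} $B$ if $B\not\subseteq A$, and \emph{splits} $Y$ if $\emptyset\neq A\cap Y\neq Y$. An arc of a digraph is written $A\to B$.

We often use the following observation. If a copy of a poset contains just one element of a tight pair, then exchanging that element for the other gives another copy.

\section{The proofs}

\subsection{Proof of Theorem~\ref{thm:sets}}

For $x\in\bigcup\cF$, let $\mathcal M_x$ be the collection of minimal members of $\cF$ containing $x$. We first discard at most $4m$ elements.

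Distinct elements $x,y$ cannot satisfy $\mathcal M_x=\mathcal M_y=\{A\}$, since a member $B$ with $A\setminus B=\{x\}$ would contain $y$ and hence $A$. So at most $m$ elements have $|\mathcal M_x|=1$. Next, join two members of $\cF$ if their symmetric difference has size at most $3$, and take a spanning tree of each component of this graph. An element in the symmetric difference of a joined pair also lies in the symmetric difference of the ends of a tree edge. So there are at most $3m$ such elements. Call $x$ \emph{good} if it is of neither kind. At least $n-4m$ elements are good.

For each good $x$, choose $\mathcal M'_x\subseteq\mathcal M_x$ of size $\min\{|\mathcal M_x|,4\}$. For each $A\in\mathcal M'_x$, choose one $B\in\cF$ with $A\setminus B=\{x\}$ and draw an arc $A\to B$ with \emph{label} $x$. The out-degree $d(A)$ is then the number of good $x$ with $A\in\mathcal M'_x$. Write $A\sqsubseteq B$ if $A\subseteq B$ or $A\to B$.

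\begin{claim}\label{cl:between}
Let $A,C\in\cF$.
\begin{enumerate}[label=\upshape(\alph*)]
\item If $A\not\subseteq C$, then at most five $B\in\cF$ satisfy $A\sqsubseteq B\sqsubseteq C$.
\item If $A\sqsubseteq B\sqsubseteq C\sqsubseteq A$ for some $B\in\cF$, then $A=B=C$.
\end{enumerate}
\end{claim}
\begin{proofclaim}
For (a), fix $y\in A\setminus C$. If $y\notin B$, then $B$ is the head of the unique arc from $A$ with label $y$. If $y\in B$, then $B\to C$ is an arc with label $y$, so $B\in\mathcal M'_y$.

If (b) fails, then one of the three steps is an arc, say $A\to B$. Each step loses at most one element, so $|B\setminus A|\leq2$ and $|A\triangle B|\leq 3$. But then the label of $A\to B$ is not good.
\end{proofclaim}

Say that $\cH\subseteq\cF$ is \emph{admissible for $A$} if $A\sqsubseteq B$ for all $B\in\cH$, and for each $C\in\cH$ at most $15$ sets $B\in\cH$ satisfy $B\sqsubseteq C$. Let $\cH(A)$ be a largest admissible family for $A$, and put $h(A):=|\cH(A)|+2$. By Claim~\ref{cl:between}(a) the out-neighbourhood of $A$ is admissible, so $h(A)\geq d(A)$.

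Form a graph on $\cF$ by joining each $A$ to every other member of $\cH(A)$, and orient these edges away from $A$. Let it have $e$ edges and $t$ triangles. By Claim~\ref{cl:between}(b), no edge is oriented both ways and no triangle is cyclic. So every triangle consists of a set $A$ and two sets $B\sqsubseteq C$ in $\cH(A)$, which gives $t\leq15e$. The degrees of the ends of an edge sum to at most $m$ plus the number of triangles on that edge. Summing over the edges and using the Cauchy--Schwarz inequality, we obtain $4e^2/m\leq em+3t\leq e(m+45)$. Hence
\begin{equation}\label{eq:h}
\sum_{A\in\cF}h(A)\leq e+3m\leq\frac{m^2+57m}{4}.
\end{equation}

\begin{claim}\label{cl:weight}
Every good $x$ satisfies $\sum_{A\in\mathcal M'_x}h(A)/d(A)\geq4$.
\end{claim}
\begin{proofclaim}
This is clear if $|\mathcal M'_x|=4$. So let $\mathcal M'_x=\mathcal M_x=\{A_1,\dots,A_r\}$ with $r\in\{2,3\}$, and write $d_i:=d(A_i)$ and $h_i:=h(A_i)$. Let $N_i$ consist of the $d_i-1$ heads of the arcs from $A_i$ whose label is not $x$. For $C\in\bigcup_i N_i$ put
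\[
\kappa(C):=\{j:A_j\subseteq C\}\qquad\text{and}\qquad\sigma(C):=\{j:A_j\sqsubseteq C\}.
\]
A set $C\in N_i$ contains $x$, so $\kappa(C)\neq\emptyset$. Moreover $\kappa(C)\subseteq\sigma(C)$ and $i\in\sigma(C)\setminus\kappa(C)$. By Claim~\ref{cl:between}(a), applied to each $A_j$, a family $\cH\subseteq\bigcup_jN_j$ is admissible for $A_i$ provided that
\begin{equation}\label{eq:adm}
i\in\sigma(B)\quad\text{and}\quad\sigma(B)\not\subseteq\kappa(C)\qquad\text{for all }B,C\in\cH.
\end{equation}

If $r=2$, then $N_1$ and $N_2$ are disjoint and their union satisfies~\eqref{eq:adm} for both $i$. So $h_1,h_2\geq d_1+d_2$, and the sum is at least $(d_1+d_2)(1/d_1+1/d_2)\geq4$.

Now let $r=3$, with $d_1\geq d_2,d_3$. Partition $N_1$ into $V_2$, $V_3$ and $V$, according as $\kappa$ equals $\{2\}$, $\{3\}$ or $\{2,3\}$. Let $U:=\{B\in N_2\cup N_3:\sigma(B)=\{2,3\}\}$. Each member of $U$ has $|\kappa|=1$ and lies in exactly one of $N_2$ and $N_3$. Consider the disjoint unions
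\[
\cH_2:=(N_2\setminus U)\cup V_2\cup U\qquad\text{and}\qquad\cH_3:=(N_3\setminus U)\cup V_3\cup V.
\]
Every $B\in\cH_i$ has $i\in\sigma(B)$. Suppose that $\sigma(B)\subseteq\kappa(C)$ for some $B,C\in\cH_i$. Since $|\sigma(B)|\geq2\geq|\kappa(C)|$, the two sets are equal, have size two and contain $i$. This forces $C\in V$, and then $B\in U$. But neither $\cH_i$ meets both $U$ and $V$. So $\cH_i$ satisfies~\eqref{eq:adm}, and
\[
h_2+h_3\geq|N_1|+|N_2|+|N_3|+4\geq d_1+d_2+d_3 .
\]
As $h_i\geq d_i$ for each $i$, the sum in the claim is at least $3+(h_2-d_2+h_3-d_3)/d_1\geq4$.
\end{proofclaim}

Summing Claim~\ref{cl:weight} over the good elements gives $4(n-4m)\leq\sum_Ah(A)$. Together with~\eqref{eq:h}, this yields $16n\leq m^2+121m$.\qed

\subsection{Proof of Theorem~\ref{thm:general}}

A \emph{plain square} for $\cF\subseteq2^{[n]}$ is a set $Y\subseteq[n]$ of nine elements, arranged in an array $(x_{st})_{s,t\in[3]}$, such that
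\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} for each $C\in\cF$, the set $C\cap Y$ is a union of rows or a union of columns (possibly empty);
\item\label{S2} the members of $\cF$ that split $Y$ form an antichain.
\end{enumerate}
We need two lemmata. Case (a) of the first is from~\cite{fpst}, as is the idea of blowing up an element.

\begin{lemma}\label{lem:blowup}
Let $\cF\subseteq2^{[n]}$ be $\cP$-saturated. Suppose that
\begin{enumerate}[label=\upshape(\alph*)]
\item some $x\in[n]$ satisfies $A\setminus B\neq\{x\}$ for all $A,B\in\cF$, or
\item $\cF$ has a plain square.
\end{enumerate}
Then $\sat(N,\cP)\leq|\cF|$ for all $N\geq n$.
\end{lemma}

\begin{lemma}\label{lem:square}
Let $n$ be sufficiently large, and let $\cF\subseteq2^{[n]}$ satisfy $|\cF|\leq2\sqrt n+\frac1{30}\log n$. If for each $x\in[n]$ there are $A,B\in\cF$ with $A\setminus B=\{x\}$, then $\cF$ has a plain square.
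\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Suppose that the bound fails for some $n$ large enough for Lemma~\ref{lem:square}. Then a smallest $\cP$-saturated family in $2^{[n]}$ satisfies (a) or (b) of Lemma~\ref{lem:blowup}. So the saturation number of $\cP$ is bounded.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:blowup}]
In case (b), let $Y$ be a plain square and put $x:=x_{11}$. In both cases, replace $x$ by a set $X$ of $N-n+1$ new elements. For $C\subseteq[n]$, let $C^+:=(C-x)\cup X$ if $x\in C$, and $C^+:=C$ otherwise. The family $\cF^+:=\{C^+:C\in\cF\}$ is isomorphic to $\cF$, so it is $\cP$-free. To show that it is saturated, it suffices to find, for each set $T\notin\cF^+$, a set $Z\in2^{[n]}\setminus\cF$ such that the posets $\cF+Z$ and $\cF^++T$ are isomorphic.

This is immediate unless $T$ splits $X$. In that case put $S:=T\setminus X$. For $C\in\cF$ we have
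\begin{equation}\label{eq:T}
C^+\subseteq T\iff C\subseteq S,\qquad\qquad T\subseteq C^+\iff S+x\subseteq C.
\end{equation}
If no $A\in\cF$ satisfies $x\in A\subseteq S+x$, take $Z:=S+x$. If no $B\in\cF$ satisfies $S\subseteq B$ and $x\notin B$, take $Z:=S$. Otherwise such $A$ and $B$ both exist, and $A\setminus B=\{x\}$. This settles case (a).

In case (b), \ref{S1} now forces $A\cap Y$ to be one line of the array, and $B\cap Y$ to be the union of two lines in the other direction. In particular $A$ and $B$ split $Y$. By~\ref{S2}, the only member splitting $Y$ that can lie in $S$ is $B$, and the only one that can contain $S+x$ is $A$.

\smallskip
\emph{First case: $S\neq B$ and $S+x\neq A$.}
Take $Z:=(S\setminus Y)\cup\{x_{11},x_{22},x_{33}\}$, which is not in $\cF$ by~\ref{S1}. If $C\in\cF$ splits $Y$, then $C^+$ is incomparable with $T$ by the above, and $C$ is incomparable with $Z$ by~\ref{S1}. If $C$ does not split $Y$, then $C\subseteq Z$ is equivalent to $C\subseteq S$, and $Z\subseteq C$ is equivalent to $S+x\subseteq C$. So we are done by~\eqref{eq:T}.

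\smallskip
\emph{Second case: $S=B$.}
By~\ref{S2}, the members properly containing $B$ contain $Y$, and those properly contained in $B$ are disjoint from $Y$. Thus $B^+$ and $T$ form a tight pair in $\cF^++T$. Pick $z\in B\cap Y$ and let $Z:=B-z$. As $|Z\cap Y|=5$, we have $Z\notin\cF$. Any union of rows or of columns that contains $Z\cap Y$ also contains $z$, so every member containing $Z$ contains $B$. Every member properly contained in $B$ lies in $Z$. Thus $Z$ and $B$ form a tight pair in $\cF+Z$. Both posets therefore arise from $\cF$ by replacing $B$ with a two-element chain.

\smallskip
\emph{Third case: $S+x=A$.}
Taking complements preserves~\ref{S1} and~\ref{S2}, and reduces this case to the second.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:square}]
Let $m:=|\cF|\leq3\sqrt n$. As in~\cite{fpst}, for each $x\in[n]$ choose exactly one pair with $A\setminus B=\{x\}$, and draw an arc $A\to B$ with label $x$. A directed walk from $A$ to $B$ must lose $x$ at some step. Hence
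\begin{equation}\label{eq:walk}
\text{if $A\to B$ is an arc, then every directed walk from $A$ to $B$ uses this arc.}
\end{equation}
In a strongly connected component, an in-tree and an out-tree with a common root provide a walk between any two vertices. By~\eqref{eq:walk} they contain all arcs of the component. So at most $2m$ arcs lie on directed cycles, and we delete these. At least $n-2m$ arcs remain, and by~\eqref{eq:walk} their underlying graph is simple and triangle-free.

For an arc $a$, let $R(a)$ be the set of members of $\cF$ adjacent to neither end of $a$. Then $|R(a)|$ is $m$ minus the sum of the degrees of the two ends. By the Cauchy--Schwarz inequality, the average of $|R(a)|$ is at most
\[
m-\frac{4(n-2m)}m\leq\frac{\log n}{15}+8 .
\]
Call $a$ \emph{light} if $|R(a)|\leq\frac1{13}\log n$. By Markov's inequality, the number $f$ of light arcs is at least $n/8$.

Two further applications of the Cauchy--Schwarz inequality give at least $f^4/m^4$ quadruples $(A_0,A,B_0,B)$ with light arcs from each of $A_0,A$ to each of $B_0,B$. Some arc $a_0=(A_0\to B_0)$ occurs in at least $f^3/m^4=\Omega(n)$ of them. Fix it. Then there is a set $E$ of $\Omega(n)$ light arcs $A\to B$ with $A\neq A_0$, $B\neq B_0$, $A\to B_0$ and $A_0\to B$. As there are no triangles, no vertex is both a tail and a head in $E$.

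Choose $\chi\colon\cF\to\{0,1\}$ uniformly at random. Say that an arc $a\in E$ with label $x$ \emph{agrees} with $\chi$ if
\[
x\in C\iff\chi(C)=1\qquad\text{for all }C\in R(a)\cup R(a_0).
\]
This has probability at least $n^{-2/13}$, so we may fix $\chi$ with $\Omega(n^{11/13})$ agreeing arcs. By the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{kst}, a $K_{3,3}$-free graph on $m$ vertices has $O(m^{5/3})=O(n^{5/6})$ edges. Since $11/13>5/6$, there are nine agreeing arcs $A_s\to B_t$ with $s,t\in[3]$. Let $x_{st}$ be their labels. We show that $Y:=\{x_{st}:s,t\in[3]\}$ is a plain square.

The equations $A_s\setminus B_t=\{x_{st}\}$ show that $A_s\cap Y$ is row $s$ and $Y\setminus B_t$ is column $t$. As labels are distinct,
\begin{equation}\label{eq:mono}
C\cap Y\subseteq C'\cap Y\quad\text{for every arc $C\to C'$ other than these nine.}
\end{equation}
In particular $A_0\cap Y=\emptyset$ and $Y\subseteq B_0$.

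Let $C\in\cF$ split $Y$. Then $C\notin R(a_0)$, because all nine arcs agree with $\chi$. By~\eqref{eq:mono}, neither $C\to A_0$ nor $B_0\to C$ is an arc. So either $C\to B_0$, and we call $C$ \emph{low}, or $A_0\to C$, and we call $C$ \emph{high}. No set is both. The sets $A_1,A_2,A_3$ are low and $B_1,B_2,B_3$ are high.

\begin{claim}\label{cl:trace}
If $C\notin\{A_1,A_2,A_3\}$ is low, then $C\cap Y$ is a union of columns, and $C\to B_t$ for each column $t$ disjoint from $C$. If $C\notin\{B_1,B_2,B_3\}$ is high, then $C\cap Y$ is a union of rows, and $A_s\to C$ for each row $s$ contained in $C$.
\end{claim}
\begin{proofclaim}
Let $C$ be as in the first statement. It is adjacent to no $A_s$, as there are no triangles. There is no arc $B_t\to C$ with $t\in[3]$, since the walk $A_0\to B_t\to C\to B_0$ would contradict~\eqref{eq:walk}. So for each $t\in[3]$ there are two possibilities. If $C\to B_t$, then $C$ is disjoint from column $t$ by~\eqref{eq:mono}. Otherwise $C\in R(A_s\to B_t)$ for all $s\in[3]$, so $C$ contains column $t$ if $\chi(C)=1$ and is disjoint from it if $\chi(C)=0$. Since $C$ meets $Y$, we must have $\chi(C)=1$, and the first statement follows. The second follows in the same way after taking complements and reversing all arcs.
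\end{proofclaim}

This proves~\ref{S1}. For~\ref{S2}, suppose that $C\subsetneq C'$ both split $Y$. If both are low, then their arcs to $B_0$ have the same label, which is impossible. Similarly they are not both high. If $C$ is high and $C'$ is low, then the label of $a_0$ lies in $C$, hence in $C'$, and hence in $B_0$, a contradiction.

So $C$ is low and $C'$ is high. If $C=A_s$, then $C'$ contains row $s$, so it is not one of the $B_t$, and Claim~\ref{cl:trace} gives $C\to C'$. This contradicts $C\subseteq C'$. The case $C'=B_t$ is symmetric. In the remaining case $C$ contains a column and $C'\cap Y$ is a union of rows. Then $Y\subseteq C'$, again a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:four}}

We apply Theorem~\ref{thm:sets} to the part of a saturated family lying below a copy of $R$. This reduction adapts arguments of Ivan and Jaffe~\cite{ijglue}, and the exchange step goes back to~\cite{fkkm}.

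By taking complements, we may assume that $P=Q*R$. If $Q$ has a greatest element, move it into $R$. What is left of $Q$ is non-empty and has no tight pair. It also has no greatest element, since that would have formed a tight pair with the element removed. So we may assume that $Q$ has no greatest element, and we still have $|Q|\geq2$.

Let $\cF\subseteq2^{[n]}$ be $P$-saturated. Let $\cD$ consist of all sets contained in the intersection of some copy of $R$ in $\cF$, where the intersection of an empty copy is $[n]$. Put $\cF':=\cF\cap\cD$.

Suppose that $S\in\cD\setminus\cF$. Then in any copy of $P$ in $\cF+S$, the set $S$ belongs to the $Q$-part. Otherwise $\cF$ would contain a copy of $Q$ made of proper subsets of $S$, and with a copy of $R$ above $S$ this would form a copy of $P$ in $\cF$.

It follows that every maximal member $I$ of $\cD$ lies in $\cF'$. If not, take a copy of $P$ in $\cF+I$. The intersection of its $R$-part belongs to $\cD$ and contains $I$, so it equals $I$. Then $I$ is a greatest element of the $Q$-part, a contradiction.

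\begin{claim}
If $A$ is minimal among the members of $\cF'$ containing $x$, then $A\setminus B=\{x\}$ for some $B\in\cF'$.
\end{claim}
\begin{proofclaim}
Suppose not, and let $S:=A-x$. Then $S\in\cD\setminus\cF$, and every member of $\cF'$ containing $S$ contains $A$. By minimality, every member of $\cF'$ properly contained in $A$ lies in $S$. So $S$ and $A$ form a tight pair in $\cF'+S$.

Take a copy of $P$ in $\cF+S$. Its $Q$-part includes $S$, and consists of subsets of some maximal member $I$ of $\cD$. As $I\in\cF'$, we have $A\subseteq I$. Since $Q$ has no tight pair, $A$ is not in the $Q$-part. Exchanging $S$ for $A$ therefore gives a copy of $Q$ in $\cF$ consisting of subsets of $I$. They are proper subsets, because $Q$ has no greatest element. Together with a copy of $R$ above $I$, they form a copy of $P$ in $\cF$, a contradiction.
\end{proofclaim}

If $\{x\}\notin\cF$, then $\{x\}$ belongs to the $Q$-part of a copy of $P$ in $\cF+\{x\}$, as it has only one proper subset. Then $x$ lies in a maximal member of $\cD$, and so in $\bigcup\cF'$. Hence every $x\notin\bigcup\cF'$ satisfies $\{x\}\in\cF\setminus\cF'$. With $m:=|\cF|$ and $m':=|\cF'|$, Theorem~\ref{thm:sets} gives
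\[
16n\leq m'^2+121m'+16(m-m')\leq(m+61)^2 ,
\]
as required.\qed

\subsection{Proof of Theorem~\ref{thm:sharp}}

Both constructions start from the grid in~\cite[Example~3.1]{fpst}. Ivan and Jaffe~\cite{ijfalse} used three parallel classes of lines and their complements, distinguished by a few extra points. Our first construction follows this idea, but needs only two classes.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(i)}]
Let $G:=[k]^2$, and take $E:=G\cup\{1,2,3,4\}$ as the ground set. Let $\cF$ consist of the following sets:
\begin{itemize}
\item the \emph{lines} $R_s:=(\text{row }s)+1$ and $C_t:=(\text{column }t)+2$, for $s,t\in[k]$;
\item $\overline R_s:=E\setminus(\text{row }s)$ and $\overline C_t:=E\setminus(\text{column }t)$, for $s,t\in[k]$;
\item the \emph{pairs} $13,14,23,24$, where $ij$ stands for $\{i,j\}$;
\item $L_i:=E-i$ for $i\in[4]$, and $G_i:=G+i$ for $i\in[2]$.
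\end{itemize}
There are two symmetries: we may swap $3$ and $4$, or we may swap $1$ and $2$ and transpose $G$. We show that $\cF$ is $M$-free, and that $\cF+Z$ contains $M$ whenever $Z\notin\cF$ splits $G$. Only $32$ sets do not split $G$. So any maximal $M$-free family containing $\cF$ has at most $4k+32$ members, which proves the result.

\smallskip
Suppose that $\cF$ contains a copy of $M$, and name its members after the elements of $M$. None of $u,v,w$ is a line or a pair, since these are minimal in $\cF$. Up to symmetry there are two cases.

\emph{First case: $u$ is $\overline R_s$, $L_2$ or $G_1$.}
The set $G_1$ lies in no antichain of size six below $u$. So the six minimal sets are pairs or of the form $R_{s'}$. Each of $\overline R_{s'},L_2,L_3,L_4$ omits at most two sets of these kinds, and $G_2$ contains none. Thus $v$ and $w$ are among $G_1$, $L_1$ and the $\overline C_t$. Of the sets in question, $L_1$ contains just $23$ and $24$, and each $\overline C_t$ contains just the four pairs. These collections are nested, so one of $v,w$ is $G_1$. Then $z,z',z''$ are all pairs. But the other of $v,w$ omits at most two pairs, a contradiction.

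\emph{Second case: $u=L_4$.}
Consider only the members below $u$, namely the lines, $13$, $23$, $G_1$ and $G_2$. The set $L_3$ omits just two of them. So each of $v,w$ is of one of two types.
\begin{itemize}
\item It is $L_2$ or some $\overline R_s$. Then it omits $G_2$ and all the $C_t$, and apart from these only a chain, namely $\{23\}$ or $\{R_s,G_1\}$.
\item It is $L_1$ or some $\overline C_t$. Then it omits $G_1$ and all the $R_s$, and apart from these only a chain, namely $\{13\}$ or $\{C_t,G_2\}$.
\end{itemize}
If $v$ and $w$ have the same type, then $p$ and $p'$ both lie in the chain of $w$. If their types differ, then $z,z',z''$ lie in the union of the two chains. Both are impossible, so $\cF$ is $M$-free.

\smallskip
Now let $Z\notin\cF$ split $G$, and put $\tau:=Z\cap[4]$. Consider the following eight situations.
\begin{enumerate}
\item $\tau\subseteq\{3,4\}$. Choose a row $s$ meeting $Z$.
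\item $\tau=\{1\}$ and $Z\subsetneq R_s$. Choose a column $t$ disjoint from $Z$.
\item $4\notin\tau$, and $Z$ is incomparable with every line. Choose $(s,t)\in Z$.
\item $\{2,3,4\}\subseteq\tau$, and $Z$ omits at least two $R$'s and three $C$'s.
\item $4\in\tau$, and $Z$ contains $R_s$ and at least three $C$'s.
\item $4\in\tau\neq[4]$, and $Z$ contains $R_s$ and omits at least three $C$'s. Choose $R_{s'}\not\subseteq Z$.
\item $\tau\subseteq\{1,2\}$, and $Z$ contains $R_s$ and meets another row. Choose distinct $s',s''\neq s$ such that $Z$ meets row $s'$ and omits row $s''$.
\item $Z=R_s+2$. Choose $s'\neq s$.
\end{enumerate}
In each situation the table gives a copy of $M$ in $\cF+Z$. The unnamed lines are chosen incomparable with $Z$, except in (5), where they lie in $Z$. In (2) they differ from $C_t$, and in (3) from $R_s$ and $C_t$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc|ccc}
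 & u & v & w & p,\ p' & q & z,\ z',\ z''\\ \hline
(1) & L_1 & \overline R_s & L_2 & 23,\ 24 & Z & \text{three $C$'s}\\
(2) & \overline C_t & \overline R_s & L_2 & 23,\ 24 & Z & \text{three $C$'s}\\
(3) & L_4 & \overline R_s & \overline C_t & \text{two $R$'s} & \text{one $C$} & Z,\ R_s,\ C_t\\
(4) & L_4 & L_2 & Z & \text{two $R$'s} & 23 & \text{three $C$'s}\\
(5) & Z & \overline R_s & G_1 & 14,\ 24 & R_s & \text{three $C$'s}\\
(6) & L_4 & \overline R_s & Z & 23,\ R_{s'} & R_s & \text{three $C$'s}\\
(7) & \overline R_{s'} & L_1 & Z & 23,\ 24 & R_s & 13,\ 14,\ R_{s''}\\
(8) & L_4 & \overline R_{s'} & L_2 & Z,\ 23 & R_{s'} & \text{three $C$'s}
\end{array}
\]

It remains to check that the list is complete up to symmetry. By (1), we may assume that $\tau$ meets $\{1,2\}$. If $Z$ lies in a line, then (2) applies. If $Z$ is incomparable with every line, then (3) or (4) applies. So let $Z$ contain a line, say $R_s$. If $\tau\subseteq\{1,2\}$, then (7) or (8) applies. Otherwise we may assume that $4\in\tau$. As $k\geq5$, either (5) applies or $Z$ omits three $C$'s. In the latter case (4) or (6) applies, unless $\tau=[4]$ and $Z$ omits exactly one $R_{s'}$. But then $Z\supsetneq\overline R_{s'}$, so $Z$ contains some $C_t$ and three $R$'s. This is the transpose of (5).
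\end{proof}

In the second construction we keep only the rows and the complements of the columns. We add $O(\log n)$ sets that record their indices in binary, and a bounded frame by which each kind of set can be recognised.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(ii)}]
Let $\Omega:=\{\alpha_0,\alpha_1,\beta_0,\beta_1\}$. Partition a $15$-element set $T$ into five parts, $T_*$ and $T_\omega$ $(\omega\in\Omega)$, of sizes $1,2,3,4,5$. For large $n$ put $k:=\lceil\sqrt n\,\rceil$ and $\ell:=\lceil\log k\rceil$, and fix an injection $b\colon[k]\to\{0,1\}^\ell$. Let $K:=\{c_1,\dots,c_\ell\}$, and choose $G\subseteq[k]^2$ of size $n-\ell-19$ meeting every row and every column. Put $V:=G\cup K\cup\Omega$. The ground set is $V\cup T$, all these unions being disjoint.

The \emph{frame} $\Gamma$ consists of all subsets of $T$ and five \emph{test sets}: the \emph{apex} $g:=G\cup\Omega\cup T_*$, and the sets $(V-\omega)\cup T_\omega$ for $\omega\in\Omega$. As a poset, $\Gamma$ does not depend on $n$. The family $\cF_n$ consists of $\Gamma$ and the following \emph{body sets}, where $s,t\in[k]$, $j\in[\ell]$ and $\varepsilon\in\{0,1\}$:
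\begin{gather*}
\{c_j\},\qquad A_s:=G\cap(\text{row }s),\qquad B_t:=(G\setminus\text{column }t)\cup K\cup\{\beta_0,\beta_1\},\\
U_j^\varepsilon:=\{(s,t)\in G:b(s)_j=\varepsilon\}\cup\{c_j,\alpha_\varepsilon\},\qquad
W_j^\varepsilon:=\{(s,t)\in G:b(t)_j=\varepsilon\}\cup\{c_j,\beta_\varepsilon\}.
\end{gather*}
Thus $|\cF_n|=2k+5\ell+|\Gamma|=2\sqrt n+\frac52\log n+O(1)$.

The \emph{colour} of a non-empty $Z\subseteq V$ is the collection of test sets containing it. Equivalently, it records $Z\cap\Omega$ and whether $Z$ meets $K$. The body sets have seven distinct colours, which we call $c,A,B,U^0,U^1,W^0,W^1$. Every $\cF_n$ has the following properties.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The body sets of any one colour form an antichain.
\item\label{F2} Each set of colour $c$ lies in exactly one set of each of the colours $U^0,U^1,W^0,W^1$.
\item\label{F3} Consider the four sets in \ref{F2} above a given set of colour $c$. Every set of colour $A$ lies in one of the first two, and every set of colour $B$ contains one of the last two.
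\end{enumerate}

\begin{claim}\label{cl:rigid}
Every embedding of $\Gamma$ as an induced subposet of $\cF_n$ maps $2^T$ onto $2^T$ and fixes each test set.
\end{claim}
\begin{proofclaim}
Each member of $2^T$ lies in a $16$-element chain of $\Gamma$. A chain of $\cF_n$ that is not inside $2^T$ has at most $9$ elements. So $2^T$ is mapped onto itself. The five test sets contain $2,4,8,16,32$ members of $2^T$, while a body set contains only one.
\end{proofclaim}

The poset $\Gamma$ has no tight pair: $2^T$ has none, and $T$ distinguishes each test set from the members of $\Gamma$ below it. Moreover, in any family containing $\Gamma$,
\begin{equation}\label{eq:tight}
\parbox{0.82\textwidth}{if a non-empty $Z\subseteq V$ forms a tight pair with $C\in\cF_n$, then $C$ is a body set of the same colour as $Z$.}
\end{equation}
Indeed, the only subset of $T$ comparable with $Z$ is $\emptyset$, and $T$ distinguishes it from $Z$. A singleton in $2^T$ distinguishes any test set from $Z$, and the test sets distinguish different colours. By~\eqref{eq:tight} and~\ref{F1}, no two members of $\cF_n$ form a tight pair in a family containing $\Gamma$.

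Call a poset \emph{tame} if it has no tight pair, or if it contains a copy of $\Gamma$ whose apex is incomparable with every element that lies in a tight pair. Define
\[
\cP:=\{\text{tame posets with at most $2|\Gamma|+1$ elements that have no copy in any $\cF_n$}\}.
\]
This family is finite up to isomorphism, and each $\cF_n$ is $\cP$-free. The next claim shows that a maximal $\cP$-free family containing $\cF_n$ has at most $|\cF_n|+16$ members, which gives the upper bound.

\begin{claim}
If $Z\notin\cF_n$ is not of the form $G\cup T_*\cup\Omega'$ with $\Omega'\subseteq\Omega$, then $\cF_n+Z$ contains a member of $\cP$.
\end{claim}
\begin{proofclaim}
We find a collection $\cW$ of at most three body sets such that $Q:=(\Gamma\cup\cW)+Z$ belongs to $\cP$. By Claim~\ref{cl:rigid}, an embedding of $Q$ in some $\cF_{n'}$ would send $\cW+Z$ to body sets and preserve colours. Also, every tight pair of $Q$ includes $Z$.

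Suppose first that $Z$ meets $T$. Then $Q$ has no such embedding, since no body set contains a non-empty subset of $T$. Let $\cW$ consist of one $A_s\not\subseteq Z$, if there is one, and one $\{c_j\}\subseteq Z$, if there is one. If $Q$ is not tame, then $Z$ forms a tight pair with a set $C$ comparable with $g$. So $C\subseteq T_*$, or $C$ has colour $A$, or $C=g$. In the first case $T$ distinguishes $C$ from $Z$, and in the second a singleton from $Z\cap T$ does. In the third case, the singletons in $2^T$ force $Z\cap T=T_*$. If $Z\supsetneq g$ then $Z$ meets $K$, and if $Z\subsetneq g$ then $G\not\subseteq Z$ by hypothesis. Either way a member of $\cW$ distinguishes $g$ from $Z$. Hence $Q\in\cP$.

Now suppose that $Z\subseteq V$. We choose $\cW$ according to the colour of $Z$, so that $Q$ has no embedding.
\begin{itemize}
\item If the colour is not one of the seven, take $\cW:=\emptyset$.
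\item If it is $c$, take some $\{c_j\}\subsetneq Z$. This violates~\ref{F1}.
\item If it is $U^\varepsilon$ or $W^\varepsilon$, take some $\{c_j\}\subseteq Z$ and the body set of the same colour as $Z$ that contains $c_j$. This violates~\ref{F2}.
\item Let it be $B$. If $Z$ omits both $W_j^0$ and $W_j^1$ for some $j$, take these and $\{c_j\}$, violating~\ref{F3}. Otherwise $K\subseteq Z$, and the columns meeting $G\setminus Z$ all have the same value of $b$. So $Z\supsetneq B_t$ for some $t$, and $\cW:=\{B_t\}$ violates~\ref{F1}.
\item Let it be $A$. If $Z$ lies in neither $U_j^0$ nor $U_j^1$ for some $j$, take these and $\{c_j\}$, violating~\ref{F3}. Otherwise $Z\subsetneq A_s$ for some $s$. Pick $(s,t)\in A_s\setminus Z$ and take $\cW:=\{A_s,B_t\}$, violating~\ref{F1}.
\end{itemize}
The only body sets comparable with $g$ are those of colour $A$. So by~\eqref{eq:tight}, the only possible obstacle to tameness is the pair $Z,A_s$ in the very last case. This pair is not tight, because $B_t$ contains $Z$ but not $A_s$.
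\end{proofclaim}

It remains to show that $\sat(N,\cP)$ is unbounded. Let $\cF\subseteq2^{[N]}$ be $\cP$-saturated, and suppose that $|\cF|<\log N$. Then two elements $x\neq y$ lie in exactly the same members of $\cF$. Call $A\in\cF$ \emph{extreme} if it is minimal among the members containing $x$, or maximal among those not containing $x$. Every member of $\cF$ is comparable with an extreme one. Also $\cF\neq\emptyset$, since the one-element poset is not in $\cP$.

Let $A$ be extreme. Put $A':=A-y$ if $x\in A$, and $A':=A+y$ otherwise. Then $A'\notin\cF$, and $A,A'$ form a tight pair in $\cF+A'$. Take a copy of a member of $\cP$ in $\cF+A'$. It uses both $A$ and $A'$, as $\cF$ is $\cP$-free. Being tame, it contains a copy of $\Gamma$ whose apex is incomparable with $A$. This copy of $\Gamma$ does not use both $A$ and $A'$, so after an exchange it lies in $\cF$. Thus every extreme set is incomparable with the apex of some copy of $\Gamma$ in $\cF$.

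In particular $\cF$ contains a copy of $\Gamma$. Apply the last statement to an extreme set comparable with its apex. We obtain two copies of $\Gamma$ in $\cF$, and a member comparable with the first apex but not with the second. Let $\cH\subseteq\cF$ be a smallest subfamily containing such a configuration. Then $|\cH|\leq2|\Gamma|+1$. Also $\cH$ has no tight pair, since replacing one element of a tight pair by the other throughout would preserve the configuration. So $\cH$ is tame, and as $\cF$ is $\cP$-free, $\cH$ has a copy in some $\cF_n$. But its two apexes are distinct, contradicting Claim~\ref{cl:rigid}. Hence $\sat(N,\cP)\geq\log N$ for all $N$.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

Let $c^*$ be the infimum of $\liminf_{n\to\infty}\sat(n,P)/\sqrt n$ over all single posets $P$ with unbounded saturation number. The results of~\cite{fpst,ijfalse} give $2\leq c^*\leq6$, and Theorem~\ref{thm:sharp}(i) narrows this to $2\leq c^*\leq4$. We have shown that the corresponding infimum is exactly $4$ over the posets of Theorem~\ref{thm:four}, and exactly $2$ over finite families. We were unable to determine $c^*$ itself, but we expect the larger value to be correct.

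\begin{conjecture}\label{conj}
For every poset $P$, either $\sat(n,P)=O(1)$ or $\sat(n,P)\geq(4-o(1))\sqrt n$.
\end{conjecture}

By Theorem~\ref{thm:sharp}(ii), even a proof that $c^*>2$ must use the fact that only one poset is forbidden. The proofs of Theorems~\ref{thm:old} and~\ref{thm:general} do not use it. By Theorem~\ref{thm:four}, a counterexample to Conjecture~\ref{conj} must have a tight pair. So the conjecture is closely related to the open problem of deciding which posets with a tight pair have bounded saturation number.

Two smaller questions remain. We have not optimised the constants $\frac1{30}$ and $\frac52$, and it would be interesting to know the best coefficient of $\log n$ for finite families. Also, our upper bound for $M$ is proved only when $n-4$ is a square. Is $\sat(n,M)=(4+o(1))\sqrt n$ for all $n$?

\begin{thebibliography}{99}

\bibitem{fkkm} M.~Ferrara, B.~Kay, L.~Kramer, R.~R.~Martin, B.~Reiniger, H.~C.~Smith and E.~Sullivan, The saturation number of induced subposets of the Boolean lattice, \emph{Discrete Math.} \textbf{340} (2017), 2479--2487.

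\bibitem{fpst} A.~Freschi, S.~Piga, M.~Sharifzadeh and A.~Treglown, The induced saturation problem for posets, \emph{Combinatorial Theory} \textbf{3} (2023), no.~3; arXiv:2207.03974.

\bibitem{gklppp} D.~Gerbner, B.~Keszegh, N.~Lemons, C.~Palmer, D.~P\'alv\"olgyi and B.~Patk\'os, Saturating Sperner families, \emph{Graphs Combin.} \textbf{29} (2013), 1355--1364.

\bibitem{ivan} M.-R.~Ivan, Minimal diamond-saturated families, \emph{Contemporary Mathematics} \textbf{3} (2022).

\bibitem{ijglue} M.-R.~Ivan and S.~Jaffe, Gluing posets and the dichotomy of poset saturation numbers, \emph{Mathematika} \textbf{72} (2026), e70115.

\bibitem{ijdiamond} M.-R.~Ivan and S.~Jaffe, The exact saturation number for the diamond, arXiv:2604.06521.

\bibitem{ijfalse} M.-R.~Ivan and S.~Jaffe, The bounded-linear dichotomy in poset saturation is false, arXiv:2612.44961.

\bibitem{klmpp} B.~Keszegh, N.~Lemons, R.~R.~Martin, D.~P\'alv\"olgyi and B.~Patk\'os, Induced and non-induced poset saturation problems, \emph{J. Combin. Theory Ser. A} \textbf{184} (2021), 105497.

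\bibitem{kr} D.~J.~Kleitman and B.~L.~Rothschild, Asymptotic enumeration of partial orders on a finite set, \emph{Trans. Amer. Math. Soc.} \textbf{205} (1975), 205--220.

\bibitem{kst} T.~K\H{o}v\'ari, V.~T.~S\'os and P.~Tur\'an, On a problem of K.~Zarankiewicz, \emph{Colloq. Math.} \textbf{3} (1954), 50--57.

\bibitem{msw} R.~R.~Martin, H.~C.~Smith and S.~Walker, Improved bounds for induced poset saturation, \emph{Electron. J. Combin.} \textbf{27} (2020), no.~2, P2.31.

\end{thebibliography}

\end{document}
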